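\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand\vec[1]{\mathbf{#1}}

\title{Factorial Hadamard products of dual Jacobi--Trudi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schur proved that if $\sum a_nt^n$ and $\sum b_nt^n$ have only real nonpositive zeros, then so does $\sum n!\,a_nb_nt^n$. Sokal conjectured a coefficientwise form of this theorem: every minor of the Toeplitz matrix of the sequence $n!\,e_n(\vec x)e_n(\vec y)$ is monomial positive. We disprove the conjecture with an explicit minor of order eight, and we show that it fails for almost all partition shapes. It remains false when $n!$ is replaced by any positive power of $n!$. We then prove a general obstruction to total monomial positivity: at a double root of the generating polynomial, the local discriminant must have a Hessian of rank at most three. It follows that no polynomial multiplier of degree at least three preserves total monomial positivity, and that Szeg\H{o}'s composition theorem fails coefficientwise in every degree at least five. Sokal's companion conjecture, without the factorial, is not decided here.
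\end{abstract}

\maketitle

\section{Introduction}

We call a real matrix \emph{totally positive} if it has no negative minor. By a theorem of Aissen, Schoenberg, and Whitney \cite{ASW}, a nonzero polynomial $\sum a_nt^n$ with nonnegative coefficients has only real zeros if and only if its \emph{Toeplitz matrix} $(a_{j-i})_{i,j\ge0}$ is totally positive. The classical operations that preserve real-rootedness therefore preserve the total positivity of Toeplitz matrices. Suppose that $\sum a_nt^n$ and $\sum b_nt^n$ have nonnegative coefficients, real zeros, and degree at most $m$. Then each of
\[
 \sum (n+\theta)a_nt^n\quad(\theta\ge0),\qquad \sum a_nb_nt^n,\qquad \sum n!\,a_nb_nt^n,\qquad \sum \binom mn^{-1}a_nb_nt^n
\]
is real-rooted or zero. These are theorems of Laguerre (see \cite{PolyaSchur}), Mal\'o \cite{Malo}, Schur \cite{Schur}, and Szeg\H{o} \cite{Szego}, respectively.

The coefficients of $\prod_i(1+x_it)$ are the elementary symmetric functions $e_n(\vec x)$. Hence each of these theorems says that certain polynomials in the variables $\vec x=(x_1,x_2,\dots)$ and $\vec y=(y_1,y_2,\dots)$ take nonnegative values at nonnegative points. Sokal \cite{Sokal}, in work with Naqvi, asked whether such polynomials have nonnegative coefficients. A matrix is \emph{totally monomial positive} if all of its minors have this stronger property. The following statement is recorded in \cite[Conjecture~5.1]{AKOS}.

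\begin{conj}[Sokal]\label{conj:sokal}
Let $k$ and $r$ be integers with $0\le r\le k-1$. Then the Toeplitz matrix of the sequence
\begin{equation}\label{eq:sequence}
 (n!)^r\,e_n(\vec x^{(1)})\cdots e_n(\vec x^{(k)})\qquad(n\ge0)
\end{equation}
is totally monomial positive.
\end{conj}

The case $(k,r)=(2,0)$ strengthens Mal\'o's theorem, and the case $(k,r)=(2,1)$ strengthens Schur's. The minors in question are indexed by skew shapes. Angarone, Kim, Oh, and Soskin \cite{AKOS} proved the case $r=0$ for all skew shapes that contain no $3\times2$ block of cells, and they listed the factorial version among their open problems.

In this paper we show that the factorial version is false. For a partition $\lambda$, consider the minor
\[
 D_\lambda(\vec x,\vec y)=\det\Bigl((\lambda_i-i+j)!\;e_{\lambda_i-i+j}(\vec x)\,e_{\lambda_i-i+j}(\vec y)\Bigr)_{i,j=1}^{\ell(\lambda)},
\]
in which an entry with $\lambda_i-i+j<0$ is zero.

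\begin{thm}\label{thm:counter}
\begin{enumerate}
\item For $\lambda=(7^8)$, the coefficient of $(x_1\cdots x_8)^7\,(y_1\cdots y_6)^8\,y_7\cdots y_{14}$ in $D_\lambda(\vec x,\vec y)$ is
\[
 -\frac{5}{7^4}\,(7!)^8\,(8!)^2.
\]
\item For every integer $k\ge2$ and every real number $r>k-2$, the Toeplitz matrix of \eqref{eq:sequence} is not totally monomial positive. In particular, Conjecture~\ref{conj:sokal} is false for $r=k-1$ whenever $k\ge2$.
\end{enumerate}
\end{thm}

Thus the coefficientwise form of Mal\'o's theorem, if true, is sharp: no positive power of $n!$ can be inserted. Our second result shows that a negative coefficient in $D_\lambda$ is the typical situation.

\begin{thm}\label{thm:almost}
Suppose that a part $p\ge4$ occurs exactly $N$ times in $\lambda$, and that $\lambda$ has exactly $q$ parts smaller than $p$. Then $D_\lambda(\vec x,\vec y)$ has a negative coefficient if either
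\begin{enumerate}
\item $q=0$ and $N\ge50\sqrt p$, or
\item $N\ge100\,p\sqrt{q+1}$.
\end{enumerate}
Consequently, the proportion of partitions $\lambda\vdash n$ for which $D_\lambda(\vec x,\vec y)$ is monomial positive tends to $0$ as $n\to\infty$.
\end{thm}

The failure has a geometric cause that is not specific to Schur's theorem. Total positivity at every positive point requires only that the roots be real. Total monomial positivity also restricts the way in which two roots can collide.

\begin{thm}\label{thm:rank}
Let $H(t;\vec x)=\sum_{n=0}^d a_n(\vec x)t^n$ with $a_n\in\RR[x_1,\dots,x_m]$, and assume that $(a_{j-i})_{i,j\ge0}$ is totally monomial positive. Let $\vec c\in\RR_{>0}^m$ be a point at which $H(t;\vec c)$ has a nonzero root of multiplicity exactly two. For $\vec x$ near $\vec c$, let $\delta(\vec x)$ be the square of the difference of the two roots of $H(t;\vec x)$ near this root. Then the Hessian of $\delta$ at $\vec c$ has rank at most three.
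\end{thm}

The bound is attained; see Example~\ref{ex:sharp}. It agrees with the rule of von Neumann and Wigner \cite{vNW} that eigenvalues of Hermitian matrices collide in codimension three, although no determinantal representation is assumed. Theorem~\ref{thm:rank} settles the coefficientwise versions of two more of the classical results above.

\begin{cor}\label{cor:multiplier}
\begin{enumerate}
\item For every real polynomial $P$ of degree $d\ge3$, the Toeplitz matrix of $P(n)\,e_n(x_1,\dots,x_{d+2})$ is not totally monomial positive.
\item For every $m\ge5$, the Toeplitz matrix of $\binom mn^{-1}e_n(x_1,\dots,x_m)\,e_n(y_1,\dots,y_m)$, $0\le n\le m$, is not totally monomial positive.
\end{enumerate}
\end{cor}

In particular, three applications of Laguerre's operation to $e_n(\vec x)$ always destroy total monomial positivity. A single application never does; this follows from a theorem of Siegl \cite{Siegl}, recalled in Example~\ref{ex:sharp}.

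The closest earlier work is that of Scott and Sokal \cite{ScottSokal} on complete monotonicity. Their results imply that $1/e_2(1-x_1,\dots,1-x_m)$ has nonnegative Taylor coefficients for $m\le4$ and not for $m\ge5$. Our proofs of Theorem~\ref{thm:counter}(2) and Theorem~\ref{thm:almost} locate the homogeneous components of this series, and of a one-parameter deformation of it, inside the minors of Conjecture~\ref{conj:sokal}. We then estimate these components individually. Theorem~\ref{thm:rank} is a local form of the same phenomenon. Its last step is a classical fact about radial positive definite functions, which belongs to the theory of Schoenberg \cite{Schoenberg}. There is also a connection with the recent counterexamples to the Schur positivity of claw-free graphs, which we describe in Section~\ref{sec:conclusion}.

We do not decide Conjecture~\ref{conj:sokal} in the remaining range $r\le k-2$, which includes the analogue of Mal\'o's theorem.

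Section~\ref{sec:prelim} fixes notation. We prove Theorems~\ref{thm:counter} and~\ref{thm:almost} in Section~\ref{sec:factorial}, and Theorem~\ref{thm:rank} and Corollary~\ref{cor:multiplier} in Section~\ref{sec:rank}. Section~\ref{sec:conclusion} contains a further consequence and some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $(N)_j=N(N-1)\cdots(N-j+1)$, and $\ii=\sqrt{-1}$. We set $1/n!=0$ for $n<0$, and $\sinc z=(\sin z)/z$ with $\sinc 0=1$.

\subsection{Multi-symmetric functions}

Our notation for symmetric functions follows \cite[Chapter~7]{EC2}. A partition $\lambda$ has $\ell(\lambda)$ parts and conjugate $\lambda'$, and $(p^N)$ is the partition with $N$ parts equal to $p$. We have $e_0=1$ and $e_n=0$ for $n<0$.

A polynomial or formal power series with real coefficients, in one or several sequences of variables, is \emph{monomial positive} if none of its coefficients is negative. The following operations preserve this property:
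\begin{itemize}
\item taking the coefficient of a power of one variable, or setting variables equal to zero;
\item dividing by a monomial factor;
\item replacing the variables of a polynomial by their inverses and clearing denominators with a monomial;
\item applying the \emph{exponential specialization} $e_n(\vec y)\mapsto1/n!$ to a sequence $\vec y$ in which the series is symmetric.
\end{itemize}
For the last item, recall that this ring homomorphism sends $m_{(1^n)}$ to $1/n!$ and every other monomial symmetric function to zero \cite[Section~7.8]{EC2}.

\subsection{Toeplitz matrices and their minors}

Let $a=(a_n)_{n\ge0}$ be a sequence in a commutative ring, and put $a_n=0$ for $n<0$. For a partition $\lambda$, define
\[
 J_\lambda(a)=\det(a_{\lambda_i-i+j})_{i,j=1}^{\ell(\lambda)}.
\]
This is a minor of the Toeplitz matrix of $a$. When $a_n=e_n$, the dual Jacobi--Trudi identity gives $J_\lambda(a)=s_{\lambda'}$.

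\begin{lem}\label{lem:triangular}
Suppose that $\lambda$ has exactly $g\ge0$ parts equal to $s$, and let $\nu$ be obtained by deleting them. Then $J_\lambda(a)=a_s^{\,g}J_\nu(a)$ in each of the following cases:
\begin{enumerate}
\item all parts of $\lambda$ are at least $s$, and $a_n=0$ for $n<s$;
\item all parts of $\lambda$ are at most $s$, and $a_n=0$ for $n>s$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, the last $g$ rows have diagonal entry $a_s$ and vanish to the left of the diagonal. In the second case, the first $g$ rows have diagonal entry $a_s$ and vanish to the right of the diagonal. In both cases the complementary principal submatrix has determinant $J_\nu(a)$.
\end{proof}

\section{Factorial Hadamard products of Jacobi--Trudi matrices}\label{sec:factorial}

We begin with the explicit counterexample, which can be checked by hand. We then reduce the minor of an arbitrary shape to a tridiagonal determinant, and we analyze this determinant in two ways.

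\subsection{A negative coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Each term in the expansion of $D_{(7^8)}$ has the form $\pm\prod_{i=1}^8\gamma_i!\,e_{\gamma_i}(\vec x)e_{\gamma_i}(\vec y)$, where $\gamma_1+\dots+\gamma_8=56$.

The coefficient of $(x_1\cdots x_8)^7$ in $\prod_ie_{\gamma_i}(\vec x)$ counts the sequences of subsets of $[8]$, of sizes $\gamma_1,\dots,\gamma_8$, whose complements are disjoint and cover $[8]$. It equals $8!/\prod_i(8-\gamma_i)!$.

To obtain $(y_1\cdots y_6)^8y_7\cdots y_{14}$ from $\prod_ie_{\gamma_i}(\vec y)$, every factor must supply $y_1\cdots y_6$, and the eight other variables are distributed among the factors. This coefficient is $8!/\prod_i(\gamma_i-6)!$.

Hence the coefficient in the theorem is $(8!)^2J_{(7^8)}(b)$, where
\[
 b_n=\frac{n!}{(8-n)!\,(n-6)!}.
\]
The only nonzero values are $b_6=360$, $b_7=5040$, and $b_8=20160$. The matrix is therefore tridiagonal, with $b_6b_8/b_7^2=2/7$. Writing $J_{(7^N)}(b)=(7!)^Nd_N$, we have $d_0=d_1=1$ and $d_N=d_{N-1}-\frac27d_{N-2}$. This gives
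\[
 (d_2,\dots,d_8)=\left(\frac57,\ \frac37,\ \frac{11}{49},\ \frac5{49},\ \frac{13}{343},\ \frac3{343},\ -\frac5{2401}\right).\qedhere
\]
\end{proof}

\subsection{Reduction to a tridiagonal determinant}

Let $w=(w_n)_{n\ge0}$ be a sequence of positive real numbers. Set $D^w_\lambda=J_\lambda(a)$, where $a_n=w_ne_n(\vec x)e_n(\vec y)$. Thus $D_\lambda$ is the case $w_n=n!$.

Fix $p\ge1$, and put
\[
 m=p+1,\qquad \rho=\frac{w_{p-1}w_{p+1}}{w_p^2}.
\]
Define homogeneous symmetric polynomials $U_N$ in $x_1,\dots,x_m$ by
\begin{equation}\label{eq:U}
 U_0=1,\qquad U_1=e_1,\qquad U_N=e_1U_{N-1}-\frac\rho2\,e_2\,U_{N-2}.
\end{equation}

\begin{lem}\label{lem:reduction}
Suppose that $p$ occurs exactly $N\ge1$ times in $\lambda$. If $D^w_\lambda$ is monomial positive, then so is the polynomial
\[
 U_N(x_1,\dots,x_m)\prod_{i:\,0<\lambda_i<p}e_{m-\lambda_i}(x_1,\dots,x_m).
\]
\end{lem}

\begin{proof}
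We use the variables $\vec y$ to remove the short rows of $\lambda$ and the variables $\vec x$ to remove the long rows.

For $s\ge0$, let $\lambda^{[s]}$ consist of the parts of $\lambda$ larger than $s$, and let
\[
 a^{[s]}_n=w_n\,e_n(\vec x)\,e_{n-s}(y_{s+1},y_{s+2},\dots).
\]
We claim that, for $0\le s\le p-1$, the coefficient of $y_1^{\lambda_1'}\cdots y_s^{\lambda_s'}$ in $D^w_\lambda$ is
\begin{equation}\label{eq:peel}
 J_{\lambda^{[s]}}(a^{[s]})\prod_{i:\,0<\lambda_i\le s}w_{\lambda_i}e_{\lambda_i}(\vec x).
\end{equation}
This is clear for $s=0$. For $s\ge1$, the determinant $J_{\lambda^{[s-1]}}(a^{[s-1]})$ has order $\lambda'_s$, and its entries have degree at most one in $y_s$. Its coefficient of $y_s^{\lambda_s'}$ is therefore $J_{\lambda^{[s-1]}}(a^{[s]})$. Since $a^{[s]}_n=0$ for $n<s$ and $a^{[s]}_s=w_se_s(\vec x)$, Lemma~\ref{lem:triangular}(1) completes the induction.

Take $s=p-1$ in \eqref{eq:peel}, and apply the exponential specialization to $y_p,y_{p+1},\dots$. It follows that
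\[
 J_{\lambda^{[p-1]}}(b)\prod_{i:\,0<\lambda_i<p}e_{\lambda_i}(\vec x),\qquad\text{where}\quad b_n=\frac{w_n\,e_n(\vec x)}{(n-p+1)!},
\]
is monomial positive.

Now let $s$ decrease from $\max(\lambda_1,m)$ to $m$. At step $s$, set $x_j=0$ for all $j>s$. Then $b_n=0$ for $n>s$, and $b_s$ is a positive multiple of the monomial $x_1\cdots x_s$. By Lemma~\ref{lem:triangular}(2), the parts equal to $s$ contribute a power of $b_s$, which we divide out. After the last step, we find that
\[
 J_{(p^N)}(b)\prod_{i:\,0<\lambda_i<p}e_{\lambda_i}
\]
is a monomial positive polynomial in $x_1,\dots,x_m$. Here the only nonzero entries are $b_{p-1}=w_{p-1}e_{m-2}$, $b_p=w_pe_{m-1}$, and $b_{p+1}=w_{p+1}e_m/2$.

Finally, invert the variables, and multiply each row of the determinant and each factor of the product by $x_1\cdots x_m$. This replaces $e_j$ by $e_{m-j}$, and it turns the tridiagonal determinant into $w_p^NU_N$.
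\end{proof}

\subsection{Other powers of the factorial}

The squarefree coefficients of $U_N$ already give a strong restriction on the weights.

\begin{prop}\label{prop:weights}
If the Toeplitz matrix of $w_ne_n(\vec x)e_n(\vec y)$ is totally monomial positive, then
\[
 \frac{w_{p-1}w_{p+1}}{w_p^2}\le\frac1{\cos^2\bigl(\pi/(p+2)\bigr)}\qquad\text{for all }p\ge1.
\]
\end{prop}

\begin{proof}
Suppose that the inequality fails for some $p$. Then $\rho=1/\cos^2\phi$ with $\pi/(p+2)<\phi<\pi/2$. Let $N$ be the least integer with $(N+1)\phi>\pi$. Then $N\le p+1=m$ and $\sin(N+1)\phi<0$.

The coefficient of $x_1\cdots x_N$ in $e_1^{N-2j}e_2^j$ is $N!/2^j$. Hence its coefficient in $U_N$ is $N!\,d_N$, where $d_0=d_1=1$ and $d_n=d_{n-1}-\frac\rho4d_{n-2}$. The characteristic roots of this recurrence are $\frac12\sqrt\rho\,e^{\pm\ii\phi}$, so
\[
 d_N=\left(\frac{\sqrt\rho}2\right)^{N}\frac{\sin(N+1)\phi}{\sin\phi}<0.
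\]
This contradicts Lemma~\ref{lem:reduction} for $\lambda=(p^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
Suppose that the matrix is totally monomial positive. Apply the exponential specialization to $\vec x^{(3)},\dots,\vec x^{(k)}$. Then Proposition~\ref{prop:weights} applies with $w_n=(n!)^{r-k+2}$, and it gives
\[
 \left(1+\frac1p\right)^{r-k+2}\le1+O(p^{-2})\qquad(p\to\infty).
\]
This is impossible when $r>k-2$.
\end{proof}

\subsection{Almost all shapes}

In this subsection $w_n=n!$, so that $\rho=m/p$. When $N>m$ there are no squarefree monomials, and we detect a negative coefficient by computing a variance.

For $z\in\RR^m$, let $\bar z$ be the orthogonal projection of $z$ onto the $p$-dimensional hyperplane of vectors with coordinate sum zero. Let $F=\sum_\alpha F_\alpha\vec x^\alpha$ be a homogeneous symmetric polynomial in $m$ variables with $F(\vec 1)>0$, where $\vec 1=(1,\dots,1)$. Define
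\[
 \EE_F[f]=\frac1{F(\vec 1)}\sum_\alpha F_\alpha f(\alpha),\qquad
 A(F)=\EE_F\bigl[|\bar\alpha|^2\bigr],\qquad
 V(F)=\EE_F\bigl[|\bar\alpha|^4\bigr]-A(F)^2.
\]
If $F$ is monomial positive, then $V(F)$ is the variance of a random variable, and so $V(F)\ge0$.

\begin{lem}\label{lem:additive}
For two such polynomials $F$ and $G$, not necessarily monomial positive, we have
\[
 A(FG)=A(F)+A(G),\qquad V(FG)=V(F)+V(G)+\frac4pA(F)A(G).
\]
\end{lem}

\begin{proof}
By symmetry, $\EE_F[\bar\alpha]=0$, and the matrix $\EE_F[\bar\alpha\bar\alpha^{T}]$ is $A(F)/p$ times the projection onto the hyperplane. The same holds for $G$. Apply $\EE_F$ in $\alpha$ and $\EE_G$ in $\beta$ to
\[
 |\bar\alpha+\bar\beta|^2=|\bar\alpha|^2+|\bar\beta|^2+2\langle\bar\alpha,\bar\beta\rangle
\]
and to its square. The terms linear in $\bar\alpha$ or in $\bar\beta$ vanish, and $\langle\bar\alpha,\bar\beta\rangle^2$ has mean $A(F)A(G)/p$.
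\end{proof}

\begin{lem}\label{lem:variance}
We have $U_N(\vec 1)>0$ and
\begin{align*}
 A(U_N)&=\frac{N(N+3p-1)}{3m},\\
 V(U_N)&=\frac{2N(N-1)}{45\,p\,m^2}\Bigl(20p(N+3p-3)-(p-3)(N-2)(N-3)\Bigr).
\end{align*}
\end{lem}

\begin{proof}
We use $\sigma=e_1/m$ and $\bar{\vec x}$ as coordinates on $\RR^m$. Since $e_1^2-2\rho e_2=\frac mp|\bar{\vec x}|^2$, the recurrence \eqref{eq:U} gives
\[
 U_N=\frac{z_+^{N+1}-z_-^{N+1}}{z_+-z_-},\qquad z_\pm=\frac m2\left(\sigma\pm\frac{|\bar{\vec x}|}{\sqrt{mp}}\right).
\]
Hence $U_N(\vec 1)=(N+1)(m/2)^N$, and
\[
 u:=\frac{U_N}{U_N(\vec 1)}=\sigma^N+\frac{(N)_2}{6mp}\sigma^{N-2}|\bar{\vec x}|^2+\frac{(N)_4}{120m^2p^2}\sigma^{N-4}|\bar{\vec x}|^4+O(|\bar{\vec x}|^6).
\]

Write $\partial_i=\partial/\partial x_i=\frac1m\partial_\sigma+\bar\partial_i$, where $\bar\partial_i$ differentiates along the hyperplane and $\sum_i\bar\partial_i=0$. Put $\Delta=\sum_i\partial_i^2$ and $\bar\Delta=\sum_i\bar\partial_i^2$. Then
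\[
 \Delta=\frac1m\partial_\sigma^2+\bar\Delta,\qquad
 \sum_i\partial_i^3=\frac1{m^2}\partial_\sigma^3+\frac3m\partial_\sigma\bar\Delta+\sum_i\bar\partial_i^3.
\]
The operator $\bar\Delta$ is the Laplacian of the hyperplane, so $\bar\Delta|\bar{\vec x}|^2=2p$ and $\bar\Delta^2|\bar{\vec x}|^4=8p(p+2)$. At the point $\vec 1$ we obtain
\[
 \Delta u=\frac{4(N)_2}{3m},\qquad
 \sum_i\partial_i^3u=\frac{2(N)_3}{m^2},\qquad
 \Delta^2u=\frac{(N)_4}{m^2}\left(\frac53+\frac{p+2}{15p}\right).
\]

Let $X=\sum_i(\alpha_i)_2$. For $|\alpha|=N$ we have $|\bar\alpha|^2=X+N-N^2/m$. Since $\EE_{U_N}[X]=\Delta u(\vec 1)$, the formula for $A(U_N)$ follows. The identity $(z)_2^2=(z)_4+4(z)_3+2(z)_2$ shows that $\EE_{U_N}[X^2]$ is the value of $(\Delta^2+4\sum_i\partial_i^3+2\Delta)u$ at $\vec 1$. Using the same identity with $z=N$, we get
\begin{align*}
 m^2V(U_N)&=\left(\frac53+\frac{p+2}{15p}\right)(N)_4+8(N)_3+\frac{8m}3(N)_2-\frac{16}9(N)_2^2\\
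 &=-\frac{2(p-3)}{45p}(N)_4+\frac89(N)_2\,(N+3p-3),
\end{align*}
which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $E$ be the product of $q$ elementary symmetric polynomials that appears in Lemma~\ref{lem:reduction}. It suffices to show that $V(U_NE)<0$. Since $p\ge4$, we have $p-3\ge p/4$ and $m\le5p/4$.

In case (1), we have $E=1$ and $N\ge100$. Then
\[
 (N-2)(N-3)-80(N+3p-3)\ge N^2-85N-240p\ge0.15N^2-240p>0,
\]
and $V(U_N)<0$ by Lemma~\ref{lem:variance}.

In case (2), we have $N\ge400$, $p\le N/100$, and $m^2q\le N^2/6400$. Since $(N)_4\ge(1-6/N)N^4$, Lemma~\ref{lem:variance} gives
\[
 m^2V(U_N)\le-\frac{0.985}{90}N^4+\frac89\cdot\frac{1.03}{400}N^4<-\frac{N^4}{120}.
\]
For $0\le j\le m$ we have $V(e_j)=0$ and $A(e_j)=j(m-j)/m\le m/4$. By Lemma~\ref{lem:additive}, $A(E)\le qm/4$ and $V(E)\le\frac2pA(E)^2$. Therefore
\[
 m^2\left(V(E)+\frac4pA(U_N)A(E)\right)\le\frac{m^4q^2}{8p}+\frac{m^2q\,N(N+3p)}{3p}<\frac{N^4}{1000}.
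\]
One more application of Lemma~\ref{lem:additive} yields $V(U_NE)<0$.

For the last statement, choose $\lambda\vdash n$ uniformly at random, and let $\mu_j$ be the multiplicity of $j$ in $\lambda$. Fristedt \cite{Fristedt} proved that, for each fixed $j$, the random variable $\pi j\mu_j/\sqrt{6n}$ converges in distribution to an exponential random variable of mean one. Hence, with probability tending to one, $\mu_4\ge n^{0.4}$ and $\mu_1+\mu_2+\mu_3\le n^{0.6}$. For large $n$, these inequalities imply condition (2) with $p=4$.
\end{proof}

\begin{exam}
For $p=4$, Lemma~\ref{lem:variance} gives $V(U_N)<0$ for all $N\ge93$. Hence $D_{(4^N)}$ has a negative coefficient for every $N\ge93$.
\end{exam}

\begin{remark}
The order of magnitude $\sqrt p$ in Theorem~\ref{thm:almost}(1) is the best that Lemma~\ref{lem:reduction} can give. Up to a factor $e_1$ when $N$ is odd, $U_N$ is the product of the quadratic forms $e_1^2-2\rho\cos^2\bigl(j\pi/(N+1)\bigr)e_2$ for $1\le j\le N/2$. All of these are monomial positive when $N+1\le\pi\sqrt p$.
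\end{remark}

\section{An obstruction from double roots}\label{sec:rank}

In this section we prove Theorem~\ref{thm:rank}. A monomial positive polynomial, suitably normalized, is the generating function of a probability distribution. We find the limit of the distributions attached to large contiguous minors near a double root.

\subsection{Rectangular Schur polynomials}

Fix $1\le j<d$ and a point $\vec u^0\in\RR^d$ with
\begin{equation}\label{eq:order}
 u^0_1\ge\dots\ge u^0_{j-1}>u^0_j=u^0_{j+1}>u^0_{j+2}\ge\dots\ge u^0_d\ge0,\qquad v:=u_j^0>0.
\end{equation}
For $\vec u\in\CC^d$, put $\hat u=(u_j+u_{j+1})/2$ and $Z(\vec u)=u_1\cdots u_{j-1}\hat u$.

\begin{lem}\label{lem:asymptotic}
There is a constant $\kappa>0$, depending only on $\vec u^0$ and $j$, with the following property. Let $\vec u=\vec u(N)\in\CC^d$ tend to $\vec u^0$ as $N\to\infty$. Suppose that $Z(\vec u)=Z(\vec u^0)+O(1/N)$ and that $N^2(u_j-u_{j+1})^2\to-4v^2R^2$ for a real number $R$. Then
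\[
 s_{(N^j)}(\vec u)=N\,Z(\vec u)^N\bigl(\kappa\,\sinc R+o(1)\bigr).
\]
\end{lem}

\begin{proof}
The Laplace expansion of the bialternant formula gives
\begin{equation}\label{eq:laplace}
 s_{(N^j)}(\vec u)=\sum_{\substack{I\subseteq[d]\\|I|=j}}\frac{\prod_{i\in I}u_i^{N+d-j}}{\prod_{i\in I,\ l\notin I}(u_i-u_l)}.
\end{equation}
The terms with $I=[j]$ and $I=[j-1]\cup\{j+1\}$ add up to
\[
 M_N(\vec u)=(u_1\cdots u_{j-1})^N\;\frac{u_j^Ng(u_j)-u_{j+1}^Ng(u_{j+1})}{u_j-u_{j+1}},
\]
where
\[
 g(z)=g(z;\vec u)=\frac{(u_1\cdots u_{j-1}z)^{d-j}\,\prod_{i<j}(u_i-z)}{\prod_{i<j\le l}(u_i-u_l)\,\prod_{l>j+1}(z-u_l)}.
\]
By \eqref{eq:order}, the function $g$ is holomorphic near $(v;\vec u^0)$ and positive at that point. In particular, $M_N$ is holomorphic in a neighborhood of $\vec u^0$ that does not depend on $N$.

Every other set $I$ satisfies $\prod_{i\in I}u^0_i<Z(\vec u^0)$. Choose a small closed polydisc centered at $\vec u^0$, with pairwise distinct radii. On its distinguished boundary, all differences $u_i-u_l$ with $i\ne l$ are bounded away from zero. Hence there are constants $C$ and $0<\vartheta<1$ such that
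\begin{equation}\label{eq:error}
 \bigl|s_{(N^j)}(\vec u)-M_N(\vec u)\bigr|\le C\vartheta^NZ(\vec u^0)^N
\end{equation}
on the distinguished boundary for all $N$. By the maximum principle, \eqref{eq:error} holds throughout the polydisc. Along our sequence, $|Z(\vec u^0)/Z(\vec u)|^N$ is bounded, so this error is $o(|Z(\vec u)|^N)$.

It remains to estimate $M_N$. Put $z_s=\hat u+s(u_j-u_{j+1})/2$ for $-1\le s\le1$. The divided difference in $M_N$ equals
\[
 \frac12\int_{-1}^1\bigl(Nz_s^{N-1}g(z_s)+z_s^Ng'(z_s)\bigr)\,ds.
\]
After exchanging $u_j$ and $u_{j+1}$ when necessary, we may assume that $N(u_j-u_{j+1})\to2\ii vR$. Then $(z_s/\hat u)^N\to e^{\ii sR}$ uniformly in $s$. The integral is therefore $N\hat u^N(\kappa\,\sinc R+o(1))$, with $\kappa=g(v;\vec u^0)/v$.
\end{proof}

\subsection{The rank bound}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that $a_d\ne0$. Since $a_d$ is monomial positive, $a_d(\vec c)>0$. For $\vec x$ in a complex neighborhood of $\vec c$, write
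\[
 H(t;\vec x)=a_d(\vec x)\prod_{i=1}^d(t+u_i).
\]
At every positive real point the Toeplitz matrix is totally positive, so all the $u_i$ are real and nonnegative there \cite{ASW}. We can thus number the values at $\vec c$ as in \eqref{eq:order}, with $-v$ the given double root. We number the roots at nearby points so that $\vec u\to\vec u^0$ as $\vec x\to\vec c$.

The three groups of roots with indices $i<j$, $i\in\{j,j+1\}$, and $i>j+1$ stay apart near $\vec c$. Hence every symmetric polynomial in one group is a holomorphic function of $\vec x$. This applies to $\delta=(u_j-u_{j+1})^2$ and to the factors of $\psi=a_d\,Z(\vec u)$. Both $\delta$ and $\psi$ are real at real points, and $\psi(\vec c)>0$. Since $\delta\ge0$ at real points and $\delta(\vec c)=0$, we have
\[
 \delta(c_1e^{\eta_1},\dots,c_me^{\eta_m})=4v^2Q(\eta)+O(|\eta|^3)
\]
for a positive semidefinite real quadratic form $Q$. Its rank $n$ is the rank of the Hessian of $\delta$ at $\vec c$.

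Since $a_{d-i}=a_de_i(\vec u)$, the dual Jacobi--Trudi identity gives
\[
 F_N(\vec x):=\det(a_{d-j+l-i})_{i,l=1}^N=a_d(\vec x)^N\,s_{(N^j)}(\vec u).
\]
This is a minor of the Toeplitz matrix, so it is monomial positive.

Fix $\theta\in\RR^m$, and let $\vec x_N=(c_1e^{\ii\theta_1/N},\dots,c_me^{\ii\theta_m/N})$. Then $N^2\delta(\vec x_N)\to-4v^2Q(\theta)$. Moreover, $(\psi(\vec x_N)/\psi(\vec c))^N\to e^{\ii L(\theta)}$ for a real linear form $L$. Applying Lemma~\ref{lem:asymptotic} at $\vec x_N$ and at $\vec c$, we obtain
\begin{equation}\label{eq:limit}
 \lim_{N\to\infty}\frac{F_N(\vec x_N)}{F_N(\vec c)}=e^{\ii L(\theta)}\,\sinc\sqrt{Q(\theta)}.
\end{equation}

As a function of $\theta$, each ratio on the left of \eqref{eq:limit} is the characteristic function of a probability measure on $\RR^m$. The limit is continuous, so it is also a characteristic function by L\'evy's continuity theorem. A translation of the measure removes the factor $e^{\ii L(\theta)}$. Restrict to an $n$-dimensional subspace on which $Q$ is positive definite, and choose orthonormal coordinates for $Q$. We find that
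\[
 \varphi(\theta)=\sinc|\theta|=1-\frac{|\theta|^2}6+\frac{|\theta|^4}{120}-\cdots
\]
is the characteristic function of a random vector $Y$ in $\RR^n$. Since $\varphi$ is smooth, $Y$ has finite fourth moments. With $\Delta$ the Laplacian on $\RR^n$,
\[
 \EE|Y|^2=-\Delta\varphi(0)=\frac n3,\qquad \EE|Y|^4=\Delta^2\varphi(0)=\frac{n(n+2)}{15}.
\]
The inequality $\EE|Y|^4\ge(\EE|Y|^2)^2$ now gives $n\le3$.
\end{proof}

\begin{exam}\label{ex:sharp}
Siegl \cite[Proposition~1.2 and Theorem~1.7]{Siegl} proved that, for any vectors $\vec v_1,\dots,\vec v_m\in\CC^d$, the polynomial $\det(I+t\sum_ix_i\vec v_i\vec v_i^*)$ has a totally monomial positive Toeplitz matrix. Take the four vectors $(1,0)$ and $(1,\sqrt2\,\zeta)/\sqrt3$ with $\zeta^3=1$. The polynomial is $1+e_1t+\frac23e_2t^2$ in four variables. Its discriminant is $\frac13\sum_{i<j}(x_i-x_j)^2$, a quadratic form of rank three that vanishes at $\vec 1$. Thus the bound in Theorem~\ref{thm:rank} is attained.

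If we take instead vectors with Gram matrix $I+\theta^{-1}\vec 1\vec 1^T$, where $\theta>0$, then the coefficient of $t^n$ is $(1+n/\theta)e_n(\vec x)$. Hence one application of Laguerre's operation gives a totally monomial positive matrix. The case $\theta=0$ follows by rescaling and taking a limit.
\end{exam}

\subsection{Polynomial multipliers}

\begin{proof}[Proof of Corollary~\ref{cor:multiplier}]
For (1), let $m=d+2$, and let $b$ be the leading coefficient of $P$. The generating polynomial is
\[
 H(t;\vec x)=P(t\partial_t)\prod_{i=1}^m(1+x_it).
\]
Substitute $x_i=1+\varepsilon\xi_i$ and $t=-1+\varepsilon\tau$. Then
\[
 1+x_it=\varepsilon(\tau-\xi_i+\varepsilon\xi_i\tau),\qquad t\partial_t=(\tau-\varepsilon^{-1})\partial_\tau.
\]
As $\varepsilon\to0$, it follows that
\[
 \varepsilon^{-2}H\longrightarrow(-1)^db\,\partial_\tau^d\prod_{i=1}^m(\tau-\xi_i)
 =(-1)^db\,d!\left(\binom m2\tau^2-(m-1)e_1(\xi)\,\tau+e_2(\xi)\right),
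\]
locally uniformly in $\tau$. Taking $\xi=0$ shows that $t=-1$ is a root of $H(t;\vec 1)$ of multiplicity exactly two. For general $\xi$, Hurwitz's theorem shows that the two nearby roots, in the coordinate $\tau$, converge to the roots of this quadratic. Hence
\[
 \lim_{\varepsilon\to0}\frac{\delta(\vec 1+\varepsilon\xi)}{\varepsilon^2}=\frac4{m^2(m-1)}\sum_{i<j}(\xi_i-\xi_j)^2.
\]
This quadratic form has rank $m-1=d+1\ge4$, so Theorem~\ref{thm:rank} rules out total monomial positivity.

For (2), set $x_i=0$ for $i>5$, and specialize $(y_1,\dots,y_m)$ to $(1,\dots,1,0,0,0)$. The sequence becomes
\[
 \frac{(m-n)(m-1-n)(m-2-n)}{m(m-1)(m-2)}\,e_n(x_1,\dots,x_5),
\]
and (1) applies with $d=3$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The sum $\sum_nn!\,e_n(\vec x)e_n(\vec y)t^n$ enumerates the matchings of a complete bipartite graph with edge weights $x_iy_j$. This links Conjecture~\ref{conj:sokal} to the conjecture of Gasharov and Stanley \cite{Stanley1998} that the chromatic symmetric function $X_G$ of a claw-free graph is Schur positive. That conjecture was recently disproved by Matherne and Morales and, independently, by Prajapati; see \cite[Section~2.2]{Siegl} for an account and \cite{WZZ} for infinite families of counterexamples.

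Stanley's expansion of a product of independence polynomials \cite{Stanley1998} shows that the coefficient of $\vec x^\alpha\vec y^\beta$ in $D_\lambda$ is
\[
 \sum_B\frac{\langle X_{L(B)},s_\lambda\rangle}{\prod_{i,j}B_{ij}!}.
\]
Here $B$ runs over the bipartite multigraphs with degree sequences $\alpha$ and $\beta$, the $B_{ij}$ are the edge multiplicities, and $L(B)$ is the line graph. Theorem~\ref{thm:counter}(1) says that an entire sum of this kind is negative. In particular, some bipartite multigraph with $56$ edges has a line graph that is not Schur positive. By Theorem~\ref{thm:almost}, almost every partition indexes a negative Schur coefficient for the line graph of some bipartite multigraph.

The main question left open is Conjecture~\ref{conj:sokal} for $r\le k-2$, together with Stanley's strengthening \cite{Stanley2024} of the case $(k,r)=(2,0)$. Theorem~\ref{thm:rank} gives no obstruction in that case, because the Hadamard product has simple roots at every positive point. To see this, use Schur's theorem to write $\sum_nn!\,e_n(\vec x)e_n(\vec y)t^n=b\prod_{i=1}^d(t+u_i)$ with all $u_i>0$. Then
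\[
 \sum_ne_n(\vec x)e_n(\vec y)t^n=b\prod_{i=1}^d(1+u_i\partial_t)\,\frac{t^d}{d!}.
\]
Applied to a real-rooted polynomial, each operator $1+u_i\partial_t$ lowers the multiplicity of every existing root by one and creates only simple real roots.

Finally, Corollary~\ref{cor:multiplier} and Example~\ref{ex:sharp} do not cover two applications of Laguerre's operation. Is the Toeplitz matrix of $(n+\theta_1)(n+\theta_2)e_n(\vec x)$ totally monomial positive for all $\theta_1,\theta_2\ge0$? In four variables, the Hessian in Theorem~\ref{thm:rank} has rank exactly three at $\vec 1$, so this is the borderline case.

\end{document}
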